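# Horizons and a regular black hole in deformed phase space, with SUSY

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when the noncommutative and supersymmetric (SUSY) deformations of the ghost oscillator that describes the Schwarzschild interior are black holes. First, we treat all constant brackets and quadratic Hamiltonians near the commutative ones. Each solution is either Schwarzschild with a rescaled solid angle, or singular at both ends and without a $C^2$ horizon. Next, we classify the nonconstant brackets that respect rescalings of the radial coordinate. Under explicit hypotheses, their horizons are smooth if and only if the noncommutativity is odd under time reversal. One such bracket, with the Einstein Hamiltonian unchanged, gives an asymptotically flat, globally hyperbolic and geodesically complete black hole. It obeys the first law with the usual area entropy, and above the deformation scale its curvature is bounded independently of the mass. Finally, we construct the supercharges and find all solutions of the SUSY constraints.

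## 1. Introduction

The black hole singularity is a natural place to test a modification of General Relativity. The Schwarzschild interior is a Kantowski-Sachs (KS) cosmology, so the test can be carried out in minisuperspace. Noncommuting minisuperspace variables were introduced in [1] and applied to black holes in [2]. Noncommuting momenta were added in [3], and a deformed area spectrum was obtained recently in [4]. A separate approach keeps Einstein's equations and smears the source [5]. SUSY quantum cosmology [6] has also been applied to the interior [7].

Two works have examined in detail the geometry that a deformed bracket produces. Schneider and DeBenedictis [8] evolved constant deformations of the connection variables numerically, from data inside the horizon, and found that the singularity can be removed. They also suggested letting the deformation depend on the geometry. Fragomeno et al. [9] used a generalized uncertainty algebra with momentum-dependent parameters, in which the metric variables still commute. They obtained an asymptotically flat metric with finite curvature.

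Our starting point is the work of López-Aguayo, López-Domínguez, Pérez-Cuéllar and Sabido [10]. They deformed the ghost oscillator form of the interior [11] with two constants $\theta$ and $\eta$, and constructed a SUSY version. After examining particular solutions, they could not conclude that the model represents a black hole.

Our aim is to settle this question, and then to find deformations that do give black holes. We show that a constant deformation either destroys the horizon or only rescales the solid angle. For nonconstant deformations we obtain a necessary and sufficient condition for smooth horizons. We use it to construct a noncommutative black hole free of singularities, together with its SUSY extension. Unlike the curvature of the solution in [9], its curvature stays bounded as the mass grows.

Section 2 treats the bosonic model and its constant deformations, and section 3 the nonconstant ones. The regular black hole is constructed in section 4 and the SUSY model in section 5. Section 6 contains final remarks. We set $G=1$.

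## 2. The bosonic model

The model of [10,11] has coordinates $u,v$ and momenta $\pi_u,\pi_v$. With the rescaled lapse fixed to $\mathcal N=2$, its Hamiltonian is
$$H=\frac1{2\omega}\left[\pi_v^2-\pi_u^2+\omega^2(v^2-u^2)\right].$$
We use the variables
$$x=\frac{u+v}{2},\quad y=\frac{u-v}{2},\quad P=\frac{\pi_v-\pi_u}{2\omega},\quad p=-\frac{\pi_u+\pi_v}{2\omega},$$
and multiply the Poisson bracket by $-2\omega$. Then
$$\{x,p\}=\{y,P\}=1,\qquad C=Pp+xy\approx0,\qquad \dot f=\{f,C\},\tag{1}$$
and the metric is
$$ds^2=-4h^2dt^2+\sigma\,dr^2+h^2d\Omega^2,\qquad h=y^2,\quad \sigma=x^2/y^2 .\tag{2}$$
The solution $x=\sqrt{2m}\sin t$, $y=\sqrt{2m}\cos t$ is the Schwarzschild interior, with the horizon at $t=0$.

Let us first find the conditions for (2) to have a horizon. Criteria of this kind are known [12], and we derive the form that we need. An *interior* is a maximal interval of $t$ on which $xy\ne0$. Let $t=0$ be an endpoint near which $x$ and $y$ are analytic. We call it a *$C^j$ horizon* if the interior embeds isometrically in a spacetime with a $C^j$ metric, in which a radial null geodesic can be continued past that endpoint. No symmetry is required of the extension.

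Put $d\tau=2h\,dt$ and $A=x/y$. Up to signs, the orthonormal components of the Riemann tensor are
$$K_1=\frac{A_{\tau\tau}}A,\quad K_2=\frac{h_{\tau\tau}}h,\quad K_3=\frac{A_\tau h_\tau}{Ah},\quad K_4=\frac{1+h_\tau^2}{h^2}.\tag{3}$$
The Kretschmann scalar is $\mathcal K=4(K_1^2+2K_2^2+2K_3^2+K_4^2)$.

Suppose that $\mathcal K$ is bounded at the endpoint. Since $K_4\ge h^{-2}$, we have $y(0)\neq0$. Hence $x(0)=0$, and $A,h$ are analytic in $\tau$. The bound on $K_1$ gives $A=A_1\tau+O(\tau^3)$ with $A_1\ne0$. The bound on $K_3$ then gives $h_\tau(0)=0$. In terms of $t$,
$$x=\ddot x=\dot y=0,\qquad \dot x\,y\neq0\qquad\text{at }t=0.\tag{4}$$
The radial null geodesics have affine tangent $W=A^{-1}\partial_\tau\pm A^{-2}\partial_r$, and
$$\mathrm{Ric}(W,W)=\frac{2(K_3-K_2)}{A^2}=-\frac{h_{\tau\tau\tau}(0)}{h(0)A_1^2\,\tau}+O(1).$$
Both $\mathcal K$ and $\mathrm{Ric}(W,W)$ are bounded at a $C^2$ horizon. Such a horizon therefore requires (4) together with
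$$\dddot y(0)=0.\tag{5}$$

For a smooth horizon we use the affine parameter $\varsigma=\int_0^\tau A\,d\tau$. With $R$ the scalar curvature,
$$h_{\varsigma\varsigma}=-\tfrac12\mathrm{Ric}(W,W)\,h,\qquad \sigma_{\varsigma\varsigma}+\frac{4(\sigma h_\varsigma)_\varsigma}{h}+\frac{2(1+\sigma h_\varsigma^2)}{h^2}=R .$$
The curvature terms are smooth along the continued geodesic. These linear equations show in turn that $h$ and $\sigma$ are smooth in $\varsigma$ up to $\varsigma=0$. Now $\varsigma(\tau)$ solves $\varsigma_{\tau\tau}=\sigma_\varsigma/2$ with zero initial data, so it is even. Thus $h$ is even in $\tau$ and $A=\varsigma_\tau$ is odd.

Conversely, suppose that $h$ is even, $A$ is odd and $A_1h(0)\ne0$. Then $h$ and $\sigma$ are analytic in $\varsigma$, and $\sigma_\varsigma(0)\ne0$. With $d\tilde r=dr+d\varsigma/\sigma$, the metric becomes $\sigma\,d\tilde r^2-2\,d\tilde r\,d\varsigma+h^2d\Omega^2$. This extends analytically through a nondegenerate Killing horizon. Therefore
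$$t=0\text{ is a smooth horizon}\iff x(t)\text{ is odd},\ \ y(t)\text{ is even},\ \ \dot x(0)y(0)\neq0.\tag{6}$$

We now turn to the deformation of [10]. With $\vartheta=\omega\theta$ and $\epsilon=\eta/\omega$, it reads
$$\hat x=x-\tfrac\vartheta2P,\quad \hat y=y+\tfrac\vartheta2p,\quad \hat P=P-\tfrac\epsilon2x,\quad \hat p=p+\tfrac\epsilon2y.$$
We take $|\vartheta|,|\epsilon|<2$ and define
$$\lambda=\tfrac12(\vartheta-\epsilon),\qquad \nu^2=\left(1-\tfrac{\vartheta^2}4\right)\left(1-\tfrac{\epsilon^2}4\right).$$
The deformed Hamiltonian is
$$\hat C=\hat P\hat p+\hat x\hat y=\left(1-\tfrac{\vartheta^2}4\right)Pp+\left(1-\tfrac{\epsilon^2}4\right)xy+\lambda(xp-yP).$$
The metric is built from $(x,y)$ in the "C-frame" and from $(\hat x,\hat y)$ in the "NC-frame". Both pairs satisfy Bateman's dual oscillator equations [13],
$$\ddot x-2\lambda\dot x+(\lambda^2+\nu^2)x=0,\qquad \ddot y+2\lambda\dot y+(\lambda^2+\nu^2)y=0.\tag{7}$$
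After a shift of $t$, the general real solution is
$$x=x_0e^{\lambda t}\sin\nu t,\qquad y=y_0e^{-\lambda t}\cos(\nu t+\delta).$$
In the C-frame,
$$\left(1-\tfrac{\vartheta^2}4\right)\hat C=\dot x\dot y+(\lambda^2+\nu^2)xy=-x_0y_0\nu(\lambda\cos\delta+\nu\sin\delta).$$
The constraint is thus the single real condition $\tan\delta=-\lambda/\nu$. In [10] it was split into two conditions, which leaves only complex solutions.

Every interior is a bounded interval, and at a zero of $x$ equation (7) gives $\ddot x=2\lambda\dot x$. For $\lambda\ne0$ this contradicts (4), whatever the value of the constraint. The same argument covers the semiclassical SUSY equations of [10]. They have the form (7), with $\lambda$ proportional to the deformation parameter $\ell_{ks}^2$ of that paper, and their constraint is shifted by a constant $k$.

For $\lambda=0$, the C-frame constraint gives $\sin\delta=0$, so (6) holds. In the NC-frame, $\hat x=0$ and $\dot{\hat x}\ne0$ imply $\hat P\ne0$, so the constraint gives $\hat p=0$. Then $\dot{\hat y}=-\vartheta\hat y$, and (4) fails unless $\vartheta=0$. We conclude the following.

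> **Result 1.** In the deformed models of [10] with $\lambda\neq0$, the Kretschmann scalar diverges at both ends of every interior. This holds in both frames and for every real $k$. A nontrivially deformed bosonic solution has a horizon only in the C-frame with $\eta=\omega^2\theta$.

The obstruction does not depend on this particular algebra. Consider any constant nondegenerate bracket on $\mathbb R^4$, and any Hamiltonian that is a real quadratic form plus a constant. Let $x,y$ be linear functions on phase space, and let $D=d/dt$ act on linear functions. We assume only that
$$D\text{ has no real eigenvalue},\qquad \{x,Dy\}\neq0.\tag{8}$$
These are open conditions and they hold for (1). They therefore hold for all small deformations, in any frame.

Let $\lambda_j\pm i\nu_j$, with $j=1,2$ and $\nu_j>0$, be the eigenvalues of $D$. Define
$$T_jf(t)=f(t)+e^{-\pi\lambda_j/\nu_j}f(t+\pi/\nu_j).$$
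Every solution satisfies $T_1T_2x=0$, also when the eigenvalues are repeated. The coefficients are positive, so $x$ vanishes in every closed interval of length $\pi/\nu_1+\pi/\nu_2$. Hence all interiors are bounded.

Suppose that one endpoint is a $C^2$ horizon. By (4) and (5), the space
$$\mathcal F=\mathrm{span}\{x,\,D^2x,\,Dy,\,D^3y\}$$
annihilates the nonzero initial data there, so $\dim\mathcal F\le3$. By (8), $\dim\mathcal F\geq2$. The characteristic polynomial of a Hamiltonian matrix is even, so the Cayley-Hamilton theorem gives $D^2\mathcal F\subset\mathcal F$.

If $\dim\mathcal F=3$, then $D^2$ acts as a real number $\mu$ on the one-dimensional quotient by $\mathcal F$. Hence $(D^2-\mu)f$ vanishes on the initial data for every linear $f$. Taking $f=D^jx$ and $f=D^jy$ for all $j$ shows that the solution obeys $\ddot x=\mu x$ and $\ddot y=\mu y$.

If $\dim\mathcal F=2$, the bracket is nondegenerate on $\mathcal F$ by (8). The flow preserves the bracket, so $\{D^2f,f\}=-\{Df,Df\}=0$. Every nonzero $f\in\mathcal F$ is therefore an eigenvector of $D^2$, and $D^2=\mu$ on $\mathcal F$. Since $D$ is invertible, we again get $\ddot x=\mu x$ and $\ddot y=\mu y$.

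In both cases (8) forces $\mu=-\nu^2<0$. Thus $x=x_0\sin\nu t$ and $y=y_0\cos\nu t$. With $h_0=y_0^2$ and $r$ rescaled,
$$ds^2=-\frac{dh^2}{\nu^2(h_0/h-1)}+\nu^2\left(\frac{h_0}h-1\right)dr^2+h^2d\Omega^2 .\tag{9}$$
This is the string cloud or global monopole black hole [14]. It is Schwarzschild with the solid angle multiplied by $\nu^2$.

> **Result 2.** For any constant bracket and quadratic Hamiltonian satisfying (8), an interior either has the metric (9) or has no $C^2$ horizon. In particular, no such deformation keeps the horizon and removes the singularity.

## 3. The general deformed phase-space model

We now keep $C=Pp+xy$ and the metric (2), and let the bracket vary over the phase space $y>0$. This is the NC-frame, and we omit the hats.

A rescaling of $r$ acts by $S_c:(x,P,y,p)\mapsto(cx,cP,y,p)$, with $c>0$. We call a bracket *admissible* if it is analytic, nondegenerate and satisfies
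$$\{f_1\circ S_c,\,f_2\circ S_c\}=c\,\{f_1,f_2\}\circ S_c .$$
Since $C\circ S_c=cC$, this makes $S_c$ map solutions to solutions. The commutative bracket and the bracket of [10] are admissible.

Letting $c\to0$ shows that $\{y,p\}=0$ and that $\{x,P\}$ is linear in $(x,P)$. It also shows that
$$\{x,p\}=a,\qquad\{y,P\}=b,\qquad\{x,y\}=\vartheta,\qquad\{p,P\}=\epsilon\tag{10}$$
depend only on $(y,p)$. Nondegeneracy means $\Delta=ab-\vartheta\epsilon\ne0$.

For $f=f(y,p)$ we have $\{f,x\}=Xf$ and $\{f,P\}=Yf$, where
$$X=-\vartheta\,\partial_y-a\,\partial_p,\qquad Y=b\,\partial_y+\epsilon\,\partial_p .$$
These fields form a frame on the half plane $y>0$. We may therefore write $x=\xi(X)$ and $P=\xi(Y)$ for a covector $\xi$. The Jacobi identity for $f,x,P$ fixes the remaining bracket,
$$\{x,P\}=-\xi([X,Y]).\tag{11}$$
Equations (10) and (11) are the canonical bracket of the cotangent bundle, written in this frame. All Jacobi identities therefore hold. This is a case of the standard description of fibrewise linear Poisson structures [15].

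The Hamiltonian becomes $C=\xi(Z)$, with $Z=yX+pY$. Its flow is the cotangent lift of
$$\dot y=bp-\vartheta y,\qquad \dot p=\epsilon p-ay.\tag{12}$$
We assume $a,b>0$ on the axis $p=0$, as in the commutative case. Then $\dot p<0$ on the axis, so an orbit meets it at most once.

At a zero of $x$ with $\xi\neq0$, the constraint requires $p=0$. Only orbits that meet the axis can therefore reach a horizon. We label them by the crossing point $(y_0,0)$, placed at $t=0$. Then $(y_0,t)$ are coordinates on the region $\mathcal B$ that they cover, and $Z=\partial_t$.

The constraint makes $\xi$ proportional to $dy_0$. The factor is constant, because the flow preserves $dy_0$, and we set it to one by rescaling $r$. With a prime for $\partial/\partial y_0$,
$$x=dy_0(X)=\frac{a\dot y-\vartheta\dot p}{y'\dot p-\dot y\,p'}=\frac{p\,\Delta}{y'\dot p-\dot y\,p'} .\tag{13}$$

Two consequences follow at once. First, $x$ has exactly one zero, so no solution meets a second horizon at a point of phase space. Second, if $\vartheta\equiv0$, then $\dot y=bp\neq0$ for $t\ne0$. A bounce of the radius therefore requires noncommuting coordinates.

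To decide when $t=0$ is a smooth horizon, let $a$ and $b$ be even in $p$. If $\vartheta$ and $\epsilon$ are odd in $p$, then (12) is invariant under $(t,p)\to(-t,-p)$. Hence $y(t)$ is even and $p(t)$ is odd. By (13), $x(t)$ is odd and $\dot x(0)=\Delta\ne0$, so (6) holds.

For the converse we assume
$$2y\,\partial_p\vartheta<b\quad\text{on }p=0.\tag{14}$$
Suppose that the horizon is smooth for all $y_0$ in an interval. Then $y$ is even in $t$, $x$ is odd, and $\dot y(0)=0$ gives $\vartheta(y_0,0)=0$. Eliminating $\vartheta$ between (12) and (13) gives
$$xy\,(y'\dot p-\dot y\,p')=a\,y\dot y+(\dot y-bp)\,\dot p .\tag{15}$$
With coefficients evaluated at $(y_0,0)$ and $p_1=-ay_0$, the leading terms are
$$p=p_1t+\dots,\qquad xy=-b\,p_1t+\dots,\qquad \dot y=(b-y\,\partial_p\vartheta)\,p_1t+\dots,\qquad y'=1+\dots$$

If $p$ is not odd in $t$, let $e(y_0)\,t^{2n}$, with $n\ge1$, be its first even term that does not vanish identically. Since $a$ and $b$ are even in $p$, their odd parts in $t$ are $O(t^{2n+1})$. They do not contribute to the coefficient of $t^{2n}$ in (15), which is
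$$-2n\,b\,p_1e=2n\,(b-y\,\partial_p\vartheta)\,p_1e-(2n+1)\,b\,p_1e .$$
Thus $e\,[\,2n(b-y\,\partial_p\vartheta)-b\,]=0$. The second factor is positive by (14), so $e=0$, a contradiction.

Hence $p$ is odd in $t$, and $t\to-t$ acts as $(y,p)\to(y,-p)$. It follows that $\vartheta=(bp-\dot y)/y$ and $\epsilon=(\dot p+ay)/p$ are odd in $p$ on an open set. By analyticity they are odd everywhere.

> **Result 3.** The admissible brackets are exactly (10)–(11), with four analytic functions of $(y,p)$ such that $\Delta\neq0$. Suppose that $a,b$ are even in $p$ and positive on $p=0$, and that (14) holds. Then the solutions have smooth horizons for an interval of radii if and only if $\vartheta$ and $\epsilon$ are odd in $p$. In that case the horizons of all radii are analytic.

These parities say that time reversal, $(P,p)\to(-P,-p)$, changes the sign of the bracket, as it does in the commutative theory. A nonzero $\theta$ or $\eta$ that is constant, or that depends only on the radius, violates this condition.

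## 4. The regular black hole

In the Schwarzschild interior, the curvature near the singularity is of order $p^2/y^6$. We let this quantity control the deformation, and choose a length $\ell$ and
$$a=b=1,\qquad \epsilon=0,\qquad \{x,y\}=\frac{\ell^2p^3}{y^7},\qquad\{x,P\}=\frac{7\ell^2p^3P}{y^8}.\tag{16}$$
The last bracket follows from (11). Since $\vartheta$ is odd in $p$, Result 3 applies.

Define
$$q=p^2,\qquad w=\ell^2q/h^3,\qquad g=\ell^2/h^2 .$$
Equations (12) become
$$\frac{dh}{dq}=w-1,\qquad h(0)=h_0=y_0^2,\tag{17}$$
and they imply
$$h\frac{dw}{dq}=g-3w(w-1).\tag{18}$$
The variational equation of (17) gives
$$J\equiv\left.\frac{\partial h}{\partial h_0}\right|_q=\exp\left(-3\int_0^q\frac wh\,dq\right).$$
Since $w$ has the sign of $q$, we have $0<J\le1$ for either sign of $q$.

Normalizing $\xi=\frac12dh_0$, we get $P=\xi(\partial_y)=y/J$. The constraint then gives $x=-p/J$. Using $dq=-2yp\,dt$, the metric is
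$$ds^2=-\frac hq\,dq^2+\frac{q}{hJ^2}\,dr^2+h^2d\Omega^2 .\tag{19}$$
The interior is $q>0$, and its analytic continuation to $q<0$ is the exterior.

In the exterior, (17) gives $h\ge h_0+|q|$. Hence $|w|\le\ell^2|q|/(h_0+|q|)^3$, which is integrable. The solution therefore exists for all $q<0$, and the limit
$$2m=\lim_{q\to-\infty}(h+q)=h_0+\int_{-\infty}^0|w|\,dq$$
satisfies $0<2m-h_0\le\ell^2/(2h_0)$.

The same estimate gives $w=O(h^{-2})$, $h+q=2m+O(h^{-1})$ and $J=J_\infty[1+O(h^{-2})]$, with $J_\infty>0$. In terms of $T=r/J_\infty$,
$$ds^2=-\left[1-\frac{2m}h+O(h^{-2})\right]dT^2+\left[1-\frac{2m}h+O(h^{-2})\right]^{-1}dh^2+h^2d\Omega^2 .$$
By (17) and (18), each derivative of the remainders gains a factor $h^{-1}$. The exterior is asymptotically flat, with mass $m$.

In the interior, as long as $w<1$ we have $(\ell^2q)^{1/3}<h\le h_0$. The solution therefore continues until $w=1$, at some $q_b\le h_0^3/\ell^2$ with radius $h_b>0$. By (18), $w$ increases whenever $w=1$. So $w>1$ for $q>q_b$, and $h$ increases from its minimum $h_b$.

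Since $g\le\ell^2/h_b^2$, equation (18) also bounds $w$ from above. The solution thus exists for all $q>0$. The relation $h^3=\ell^2q/w$ shows that $h$ grows like $q^{1/3}$. Consequently $J\le\exp(-c\,q^{2/3})$ for large $q$, with some $c>0$.

To compute the curvature we use $d/d\tau=(\sqrt w/\ell)\,h\,d/dq$ and $A=\sqrt{q/h}\,/J$. These give
$$\ell\,\frac{h_\tau}h=\sqrt w\,(w-1),\qquad \ell\,\frac{A_\tau}A=\frac{g+w+5w^2}{2\sqrt w}.$$
With (18) and $h\,dg/dq=-2g(w-1)$, the components (3) are
$$\begin{aligned}
\ell^2K_1&=g(1+6w)+w+13w^2-5w^3,\\
\ell^2K_2&=\tfrac12g(3w-1)+\tfrac12w(w-1)(1-7w),\\
\ell^2K_3&=\tfrac12(w-1)(g+w+5w^2),\\
\ell^2K_4&=g+w(w-1)^2 .
\end{aligned}\tag{20}$$
By analyticity, $\ell^4\mathcal K$ is the same polynomial in $w$ and $g$ for all $q$. It is bounded on each solution, because $w$ and $g$ are.

The bound is uniform when $h_0\geq2\ell$. Indeed, (17) gives $h_b\ge h_0-q_b$, that is, $h_b+h_b^3/\ell^2\ge h_0$. Thus $h_b\ge\ell$, and $g\le1$ everywhere. Equation (18) then prevents $w$ from reaching $4/3$. In the exterior, $|w|\le g\le1/4$. So $(w,g)$ stays in the rectangle $[-\frac14,\frac43]\times[0,1]$, which does not depend on the mass.

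For the global structure, define
$$\chi(q)=q\,\exp\int_0^q\left(\frac{hJ}{h_0}-1\right)\frac{dq}q .$$
This function is analytic, and $d\chi/dq=\chi hJ/(h_0q)>0$. By the asymptotics above, it maps $\mathbb R$ onto $(-\infty,\chi_+)$ with $\chi_+$ finite. Setting $UV=\chi$ and $|V/U|=e^{r/h_0}$ turns (19) into
$$ds^2=-F\,dU\,dV+h^2d\Omega^2,\qquad F=\frac{4h_0^2\,q}{\chi\,hJ^2}>0 .\tag{21}$$
Here $F$ and $h$ are analytic functions of $UV$ on the domain $UV<\chi_+$.

This domain is the Kruskal diagram. It has two asymptotically flat ends and a bifurcate horizon at $UV=0$. As in the Schwarzschild case, $U+V=0$ is a Cauchy surface, and no signal from $U,V>0$ reaches the exterior.

It remains to prove completeness. Consider a geodesic with affine parameter $\varsigma$, Killing momentum $E$ along $\partial_r$, angular momentum $L$, and squared norm $-\delta$, where $\delta\in\{1,0,-1\}$. It satisfies
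$$q_\varsigma^2=E^2J^2+\frac qh\left(\delta+\frac{L^2}{h^2}\right)\le\text{const}\,(1+|q|).$$
On a finite affine interval, $q$ and $q_\varsigma$ are therefore bounded. So is $\chi_\varsigma=VU_\varsigma+UV_\varsigma$. The quantity $F\,(VU_\varsigma-UV_\varsigma)$ is conserved, so $VU_\varsigma$ and $UV_\varsigma$ are separately bounded.

The geodesic equation for $U$ is
$$U_{\varsigma\varsigma}+\frac{F_\chi}F\,(VU_\varsigma)\,U_\varsigma+\frac{2h_\chi L^2}{Fh^3}\,U=0 .$$
Along the geodesic this is a linear equation for $U$ with bounded coefficients. The same holds for $V$, and the angular speed $L/h^2$ is bounded. The geodesic thus stays in a compact subset of the tangent bundle, and it can be continued.

Finally, $\partial_T=J_\infty(V\partial_V-U\partial_U)/(2h_0)$, so the surface gravity is $\kappa=J_\infty/(2h_0)$. The convergence $J\to J_\infty$ is locally uniform in $h_0$, so $d(2m)/dh_0=J_\infty$. With $\mathcal A=4\pi h_0^2$, this gives
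$$dm=\frac{\kappa}{8\pi}\,d\mathcal A .\tag{22}$$

> **Result 4.** For every horizon radius $h_0>0$, the bracket (16) gives an analytic, asymptotically flat and globally hyperbolic black hole. All its timelike, null and spacelike geodesics are complete. Its interior has one bounce and then expands forever, and the first law (22) holds exactly. The Kretschmann scalar is bounded, and for $h_0\ge2\ell$ it is at most a numerical constant times $\ell^{-4}$.

## 5. The SUSY deformed phase-space model

The cotangent description also gives the supercharges for every admissible bracket with $a,b>0$ on the axis. Put $\beta=-\hbar/(2\omega)$. On functions of $(y,p)$, the operators $x=-i\beta X$ and $P=-i\beta Y$ represent the deformed algebra. With $y$ and $p$ ordered to the left, the Wheeler-DeWitt operator is $-i\beta Z$.

A Lie derivative has a square root built from the exterior derivative and a contraction. We use this construction of Witten, in its holomorphic form [16]. On $\mathcal B$, define $\zeta=\ln y_0-it$, so that $Z=-i\partial_\zeta+i\partial_{\bar\zeta}$. We write the four-component wave function as
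$$\Psi=\psi_0+\psi_1\,d\zeta+\psi_2\,d\bar\zeta+\psi_3\,d\zeta\wedge d\bar\zeta .$$
Let $\iota_\zeta$ and $\iota_{\bar\zeta}$ denote contraction with $\partial_\zeta$ and $\partial_{\bar\zeta}$. The supercharges are
$$Q=-i\beta\,d\zeta\wedge\partial_\zeta+i\,\iota_{\bar\zeta},\qquad \bar Q=-i\beta\,d\bar\zeta\wedge\partial_{\bar\zeta}-i\,\iota_\zeta .\tag{23}$$
The only nonzero anticommutators of the fermionic operators are $[\iota_\zeta,d\zeta\wedge]_+=[\iota_{\bar\zeta},d\bar\zeta\wedge]_+=1$. Hence
$$Q^2=\bar Q^2=0,\qquad Q\bar Q+\bar QQ=-i\beta\,\mathcal L_Z ,\tag{24}$$
where $\mathcal L_Z$ is the Lie derivative.

In the commutative case, $e^\zeta=z\equiv y+ip$, and
$$Q=\tfrac12\,dz\wedge(P+ix)+(p+iy)\,\iota_{\bar z}.$$
The undeformed supercharge of [10], with Grassmann variables $\Theta^u,\Theta^v$, is in our variables
$$\omega(\Theta^v-\Theta^u)(P+ix)-\omega(\Theta^v+\Theta^u)(p+iy).$$
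The two agree up to the normalization of the fermions, and the same is true of $\bar Q$. So (23) is a deformation of that model.

We can now solve the constraints $Q\Psi=\bar Q\Psi=0$. Their zero-form parts give $\psi_1=\psi_2=0$, and the two-form parts then vanish. The one-form parts give
$$\psi_3=-\beta\,\partial_\zeta\psi_0=-\beta\,\partial_{\bar\zeta}\psi_0 .$$
Thus $\psi_0$ is independent of $t$, and the general smooth solution is
$$\Psi=\phi(\ln y_0)-\frac\beta2\,\phi'(\ln y_0)\,d\zeta\wedge d\bar\zeta ,\tag{25}$$
with $\phi$ arbitrary.

For a WKB state $\phi=e^{iS/\beta}$ with $S'\neq0$, the momentum is $\xi=dS\propto dy_0$. This is exactly the classical solution (13), with no constant added to the constraint.

> **Result 5.** Each of these brackets has the SUSY extension (23)–(24) on $\mathcal B$, and all its smooth supersymmetric states are given by (25). For the bracket (16), the states are labelled by one function of the mass, and their WKB trajectories are the regular black holes of Result 4.

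## 6. Final Remarks

The question left open in [10] has a definite answer. Its constant deformation does not describe a black hole, except in the bosonic C-frame with $\eta=\omega^2\theta$, where it gives a solid angle deficit. No other small constant deformation of the ghost oscillator gives a new black hole. Within the class of Result 3, the reason is that a smooth horizon is a time reflection of the minisuperspace solution, and the bracket must respect that reflection. When it does, noncommuting coordinates can remove the singularity while keeping the horizon, the asymptotic region and the supersymmetry.

Compared with the numerical interiors of [8], Result 4 gives the whole spacetime and proves its completeness. Compared with [9], it gives a curvature bound that is uniform in the mass. In that model the minimal radius scales as $m^{1/4}$. Evaluating its Eqs. (4.26)–(4.27) at $r^8=Q_cR_s^2/4$ gives $K_4\propto m^{1/4}$ for large $m$, so the maximum of $\mathcal K$ grows at least as $m^{1/2}$.

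Black holes with one horizon and an everlasting KS interior are known from phantom matter [17] and from loop-inspired Hamiltonians [18]. Some of the latter also have a limiting curvature. Here these features come from the bracket alone.

Our results are statements about minisuperspace. Result 2 concerns deformations that are constant in the oscillator variables, so it does not cover those that are constant in Misner or connection variables [1–3,8]. The bracket (16) is one choice allowed by Result 3, and we have not derived it from a noncommutative field theory of gravity. The exterior is obtained by analytic continuation. Stability under inhomogeneous perturbations and the physical inner product for the states (25) remain open.
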